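\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\ve{\varepsilon}
\def\PP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\id{\operatorname{id}}
\def\re{\operatorname{Re}}
\def\sse{\subseteq}
\def\sm{\setminus}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\begin{center}
{\LARGE\bf A short route from planar aggregation\\[4pt] to the coalescing Brownian flow}

\vspace{0.2in}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Norris and Turner proved that L\'evy flows of small localized circle maps converge to the coalescing Brownian flow, and deduced the same limit for harmonic measure in a model of planar aggregation. We give a short proof of both statements, in their original generality. The limit is constructed by compactness and is recognized from the mean length of the chord joining two points.
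\end{abstract}

\section{Introduction}

Attach to the closed unit disc a particle of diameter $\delta$, and let $F$ be the normalized conformal map from the exterior of the disc to the exterior of the enlarged set. Composing independent, uniformly rotated copies of $F$ produces a growing random cluster. Each arrival redistributes harmonic measure along the boundary, and the redistribution is recorded by an order-preserving map of the circle. Norris and Turner \cite{NT08} showed that, as $\delta\to0$, the flow generated by these maps converges to the coalescing Brownian flow. They obtained this from their main theorem, which gives the same limit for flows generated by any small and well localized perturbation of the identity.

We prove these two results again, as Theorems \ref{MAIN} and \ref{AGG}. The argument rests on three observations. First, for order-preserving flows, Donsker's theorem for a single point already yields subsequential limits of the whole flow, so the limit object need not be built beforehand. Second, such a limit is the coalescing Brownian flow as soon as the mean chord between two points on the circle decays like $e^{-\pi^2t}$. This one identity forces both independence before collision and coalescence afterwards, and it is checked by a Taylor expansion. Third, the displacement of the circle caused by a small particle is asymptotically a multiple of $\cot\pi x$. It is localized because the cotangent is not square integrable. Beyond textbook probability \cite{Kal} and complex analysis \cite{Rudin}, no outside result is used.

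Section \ref{REV} compares the argument with earlier ones. The flows are defined in Section \ref{LF}, where we make the only two calculations that concern them. Section \ref{CBF} contains the characterization by chords, and Section \ref{CONV} the proof of convergence. We come back to aggregation in Section \ref{SL}. A few elementary facts about monotone functions are checked in an Appendix.

\section{Review of related work}\label{REV}

\subsection{Convergence to coalescing Brownian motions}

Coalescing Brownian motions from a continuum of starting points go back to Arratia \cite{A79}, and were developed by T\'oth and Werner \cite{TW} and by Fontes, Isopi, Newman and Ravishankar \cite{FINR}. The spaces of weak flows used below were introduced in \cite{NT08}.

The proof of convergence in \cite{NT08}, and in its later version \cite{NT15}, begins by passing to the limit in a martingale problem for countably many trajectories. It then studies the map which rebuilds a flow from these trajectories. The domain of this map is described and shown to be measurable and of full measure, and the map is shown to be measurable and almost surely continuous. This draws on an analysis of the Borel structure of a Skorokhod-type space. Our proof has no reconstruction map, and needs only a trivial upper bound for the Skorokhod-type metric. The martingale problem for the approximating flows, with its collision times, is replaced by the expectation of a bounded continuous function at a fixed time.

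Recent work has sought stronger conclusions under further hypotheses. Chen, Li, Procaccia and Zong \cite{CLPZ} obtain convergence in the topology of \cite{FINR}; they treat finitely many trajectories as in \cite{NT15} and add a multiscale three-point estimate. Zong \cite{Zong}, adapting a method of Khanin and Li \cite{KL}, obtains rates at fixed times by decoupling and strong approximation.

Several of our ingredients are borrowed. That tightness for non-crossing paths reduces to a one-point estimate on a grid is known from \cite{FINR}. A similar grid is applied to the limit flow in \cite{NT08}, whose arXiv source file also has an unprinted note suggesting a direct tightness proof by fourth moments. The use of pairwise covariations to identify many-point motions is standard; see for example \cite{HW}. The absorption of a non-negative martingale at zero, and the device which ends the proof of Proposition \ref{CHORD}, both appear in \cite{NT08}, and the bound (\ref{JUMP}) is from \cite{NT15}. Sine martingales of the limit flow serve in \cite[Section 4]{NT15} to compute the law of the complete coalescence time. Here the implication runs the other way: one such martingale determines the flow.

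\subsection{Estimates for small particles}

The growth model is the case $\alpha=0$ of the family of Hastings and Levitov \cite{HL}. In \cite{NT08,NT12}, localization of the boundary map is derived from a distortion estimate, an upper bound on capacity, and a lower bound on the harmonic measure of the particle. The cotangent profile is familiar from Loewner theory; see \cite{Lawler,JST}. We observe that its qualitative form is enough, so that all three estimates can be dropped. Those estimates also show that the time scale $\rho$ is of order $\delta^{-3}$. That fact does not enter the statement of either theorem, and we do not reprove it.

\section{One-point and two-point motions of L\'evy flows}\label{LF}

Let $\cD$ be the set of pairs $f=\{f^-,f^+\}$ formed by the left-continuous and right-continuous versions of a non-decreasing function on $\R$ with $f(x+1)=f(x)+1$. Put $\tilde f=f^+-\id$ and write $\|\cdot\|$ for the supremum norm. For $f\in\cD^*=\cD\sm\{\id\}$, define $\rho=\rho(f)$ and $\beta=\beta(f)$ by
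$$
\rho\int_0^1\tilde f(x)^2dx=1,\qquad \beta=\rho\int_0^1\tilde f(x)dx,
$$
and let $\lambda=\lambda(f)$ be the least number in $(0,1]$ for which
$$
\rho\int_0^1|\tilde f(x+a)\tilde f(x)|dx\le\lambda\qquad\text{for all }a\in[\lambda,1-\lambda].
$$

Let $(T_i:i\in\Z)$ be either the ordered points of a Poisson process of rate $\rho$, or the lattice $T_i=i/\rho$. Independently, let $(U_i:i\in\Z)$ be independent and uniform on $[0,1)$. Write $f_u^\pm(x)=u+f^\pm(x-u)$. If $I$ is a bounded interval with endpoints $s\le t$, and $T_j,\dots,T_k$ are the times falling in $I$, set
\begin{equation}\label{DEF}
X_I^\pm(x)=f^\pm_{U_k}\circ\dots\circ f^\pm_{U_j}(x+\beta s)-\beta t,
\end{equation}
an empty composition being the identity. As $f$ has only countably many discontinuities, the left and right compositions agree almost surely at every rational point. So, after discarding a null set, $X_I\in\cD$ for all $I$. With Poisson times, $X$ is the {\em L\'evy flow} of \cite{NT08}.\footnote{There the marks $U_i$ are read from a Poisson random measure on $\R\times(\R/\Z)$ after a shear of slope $\beta$, which leaves its law unchanged.} With lattice times we call it the {\em lattice flow}. The two cases are treated together throughout. Both have {\em independent increments}, meaning that $X_{(t,u]}$ is independent of $(X_I:I\sse(-\infty,t])$ for all $t<u$.

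The {\em trajectory} from $(s,x)$ is the cadlag path $(X^+_{(s,t]}(x):t\ge s)$. Set
$$
h(y)=|\sin\pi y|,
$$
so that $2h(x'-x)$ is the length of the chord from $e^{2\pi ix}$ to $e^{2\pi ix'}$.

\begin{proposition}\label{TWO}
Along any sequence in $\cD^*$ with $\rho\to\infty$ and $\lambda\to0$,
\begin{itemize}
\item[\rm(i)] the trajectory from any point $(s,x)$ converges weakly, in Skorokhod space, to a standard Brownian motion started from $x$ at time $s$;
\item[\rm(ii)] for all $s<t$ and all $x,x'$,
$$
\E\,h\big(X^+_{(s,t]}(x')-X^+_{(s,t]}(x)\big)\to e^{-\pi^2(t-s)}h(x'-x).
$$
\end{itemize}
\end{proposition}

\begin{proof}
We have $\tilde f(x+a)\ge\tilde f(x)-a$ for $a\ge0$. On integrating $\tilde f^2$ to the right of a point where $\tilde f>0$, or to the left of one where $\tilde f<0$, we get
\begin{equation}\label{JUMP}
(\|\tilde f\|\wedge1)^3\le3/\rho,
\end{equation}
so $\|\tilde f\|\to0$. Put $b(a)=\rho\int_0^1\tilde f(x+a)\tilde f(x)dx$. Then $|b|\le1$ everywhere and $|b|\le\lambda$ on $[\lambda,1-\lambda]$. Hence, with $m=\beta/\rho$,
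\begin{equation}\label{BB}
\rho m^2=\int_0^1b(a)da\le3\lambda,\qquad \|bh\|\le\pi\lambda.
\end{equation}
Let $N_r$ count the times $T_i$ in $(s,s+r]$. Using Doob's inequality in the Poisson case, we have
\begin{equation}\label{CLOCK}
\E\sup_{r\le R}(N_r-\rho r)^2\le4\rho R+1.
\end{equation}

(i) The jumps of a trajectory are independent copies of $\tilde f(U_1)$, so
$$
X^+_{(s,s+r]}(x)=x+S_{N_r}+m(N_r-\rho r),
$$
where $S$ is a centred random walk whose steps are bounded by $2\|\tilde f\|$ and have variance $(1-\rho m^2)/\rho$. By Donsker's theorem for triangular arrays, $(S_{\lfloor\rho r\rfloor})_{r\ge0}$ converges weakly to Brownian motion. By (\ref{BB}) and (\ref{CLOCK}), $N_r/\rho\to r$ and $m(N_r-\rho r)\to0$, locally uniformly in probability. This gives (i).

(ii) By periodicity we may take $x'-x\in[0,1]$. The separation of the two trajectories then stays in $[0,1]$, where $h$ is smooth and $h''=-\pi^2h$. Given the past, a jump changes the separation from $y$ to $y+\Delta$, where $\Delta$ has the law of $\tilde f(U_1+y)-\tilde f(U_1)$. Thus
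$$
\E\Delta=0,\qquad \E\Delta^2=2(1-b(y))/\rho,\qquad \E|\Delta|^3\le8\|\tilde f\|/\rho.
$$
By Taylor's theorem and (\ref{BB}),
$$
\big|\E\,h(y+\Delta)-(1-\pi^2/\rho)h(y)\big|\le\eta/\rho,\qquad\text{where }\eta=\pi^3(\lambda+2\|\tilde f\|)\to0.
$$
Suppose that $\rho\ge\pi^2$, condition on $N=N_{t-s}$, and iterate this bound $N$ times. The expectation in (ii) is then seen to be within $\eta\,\E N/\rho$ of $\E[(1-\pi^2/\rho)^N]\,h(x'-x)$. Since $N/\rho\to t-s$ in $L^2$, the claim follows.
\end{proof}

\section{A characterization of the coalescing Brownian flow}\label{CBF}

We first recall the state spaces of \cite{NT08}. The assertions set in italics in this discussion are verified in the Appendix.

Fill in the jumps in the graph of $f\in\cD$, and use the coordinates $p=(x+y)/2$ and $q=(y-x)/2$. {\em The resulting curve is the graph $q=f^\times(p)$ of a $1$-Lipschitz function of period $1$, every such function arises from exactly one $f$, and}
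\begin{equation}\label{SIDE}
y>f^+(x)\iff q>f^\times(p),\qquad y<f^-(x)\iff q<f^\times(p).
\end{equation}
Put $d(f,g)=\|f^\times-g^\times\|$, and note that $\|f-\id\|=2d(f,\id)$. The space $(\cD,d)$ is complete and separable, and its bounded sets are relatively compact by the Arzel\`a--Ascoli theorem. By (\ref{SIDE}), the maps $(f,x)\mapsto f^\pm(x)$ are semicontinuous, the evaluations $f\mapsto f^+(x)$ generate the Borel $\sigma$-algebra, and $f_n\to f$ implies
\begin{equation}\label{SEMI}
f^-(x)\le\liminf_nf_n^-(x)\le\limsup_nf_n^+(x)\le f^+(x).
\end{equation}
In the other direction, {\em if $f_n^+(x)$ has a finite limit for every rational $x$, then $f_n$ converges in $\cD$.}

Write $I=I_1\oplus I_2$ when an interval $I$ is cut into an earlier part $I_1$ and a later part $I_2$. A {\em weak flow} is a family $\phi=(\phi_I)$ in $\cD$, indexed by the bounded intervals, with $\phi_\emptyset=\id$ and
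\begin{equation}\label{WF}
\phi_{I_2}^-\circ\phi_{I_1}^-\le\phi_I^-\le\phi_I^+\le\phi_{I_2}^+\circ\phi_{I_1}^+,\qquad I=I_1\oplus I_2.
\end{equation}
{\em This property passes to limits taken interval by interval, and implies}
\begin{equation}\label{CUT}
d(\phi_I,\phi_{I_1})\le\|\phi_{I_2}-\id\|,\qquad d(\phi_I,\phi_{I_2})\le\|\phi_{I_1}-\id\|.
\end{equation}
Say that $\phi^n\to\phi$ {\em locally uniformly} if $\sup_{I\sse[-R,R]}d(\phi^n_I,\phi_I)\to0$ for every $R$.

The space $D^\circ=D^\circ(\R,\cD)$ consists of the weak flows for which $\phi_{(s,t)}\to\id$ both as $s\uparrow t$ and as $t\downarrow s$. It carries the Skorokhod-type metric
$$
d_D(\phi,\psi)=\sum_{n\ge1}2^{-n}\Big(1\wedge\inf_\kappa\Big\{\gamma(\kappa)\vee\sup_I\|\chi_n(I)\phi_I^\times-\chi_n(\kappa I)\psi^\times_{\kappa I}\|\Big\}\Big).
$$
Here $\kappa$ runs over the increasing homeomorphisms of $\R$, and
$$
\gamma(\kappa)=\|\kappa-\id\|\vee\sup_{s<t}\Big|\log\frac{\kappa(t)-\kappa(s)}{t-s}\Big|,\qquad
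\chi_n(I)=1\wedge\Big(n+1-\sup_{t\in I}|t|\Big)^+.
$$
{\em The flow $X$ is a Borel random variable in $D^\circ$.} Apart from this, all we need to know about $d_D$ is that locally uniform convergence implies $d_D$-convergence, as the choice $\kappa=\id$ shows.

The space $C^\circ=C^\circ(\R,\cD)$ of {\em continuous weak flows} consists of those $\phi\in D^\circ$ with $\phi_{\{t\}}=\id$ for all $t$, and has the topology of locally uniform convergence. By (\ref{CUT}), $\phi_I$ then depends only on the endpoints $s\le t$ of $I$, and is written $\phi_{ts}$. {\em The paths $t\mapsto\phi^\pm_{ts}(x)$ are continuous, and the evaluations $\phi\mapsto\phi^+_{ts}(x)$ generate the Borel $\sigma$-algebra of $C^\circ$.}

Take independent Brownian motions $W^1,\dots,W^k$ from given space-time points. Define $Z^1=W^1$ and, inductively, let $Z^j$ follow $W^j$ until it first meets one of $Z^1,\dots,Z^{j-1}$ modulo $1$, and copy the increments of that path afterwards. We call $Z^1,\dots,Z^k$ {\em coalescing Brownian motions on the circle}. A {\em coalescing Brownian flow} is a random variable in $C^\circ$ whose trajectories from any finite set of points have this law. By the preceding paragraph, all such flows have the same law $\mu_A$. Existence will come out of Theorem \ref{MAIN}.

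\begin{proposition}\label{CHORD}
Let $\Phi$ be a random variable in $C^\circ$ with independent increments. Suppose that, for all $s<t$ and all $x,x'$,
\begin{itemize}
\item[\rm(i)] $\Phi_{ts}^-(x)=\Phi_{ts}^+(x)$ almost surely, with law $N(x,t-s)$;
\item[\rm(ii)] $\E\,h(\Phi^+_{ts}(x')-\Phi^+_{ts}(x))=e^{-\pi^2(t-s)}h(x'-x)$.
\end{itemize}
Then $\Phi$ is a coalescing Brownian flow.
\end{proposition}

\begin{proof}
We work in the filtration $\cF_t=\sigma(\Phi_I:I\sse(-\infty,t])$. Let $Z$ be the trajectory from $(s,x)$. For $s\le t<u$, we have
$$
\Phi^-_{ut}(\Phi_{ts}^-(x))\le Z_u\le\Phi^+_{ut}(\Phi_{ts}^+(x)),
$$
and the outer terms agree almost surely, by (i) and independence. So $Z_u=\Phi^+_{ut}(Z_t)$ almost surely, with $\Phi_{ut}$ independent of $\cF_t$. It follows from (i) that $Z$ is an $(\cF_t)$-Brownian motion. If $Z'$ is a second trajectory and $Y=Z'-Z$, it follows from (ii) that
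$$
M_t=e^{\pi^2t}h(Y_t)
$$
is a continuous martingale, from the later of the two starting times.

Let $\tau$ be the first time that $Y\in\Z$. A non-negative martingale cannot leave zero, so $Y$ is constant after $\tau$. In particular $M_t=\pm e^{\pi^2t}\sin\pi Y_t$, with a sign which is fixed at the start. By It\^o's formula, the finite variation part of $dM$ is
$$
\pi^2M\big(dt-\tfrac12d\<Y\>\big)=\pi^2M\,d\<Z,Z'\>.
$$
This must vanish, and $M>0$ before $\tau$. So $\<Z,Z'\>=0$ up to time $\tau$.

Now take trajectories $Z^1,\dots,Z^k$, starting at times $s_1,\dots,s_k$. Let $\tau_j$ be the first time that $Z^j$ meets a trajectory of lower index modulo $1$, with $\tau_1=\infty$. On an enlarged probability space, let $W^j$ follow $Z^j$ until $\tau_j$ and then use the increments of a new, independent Brownian motion. The $W^j$ are continuous martingales, with $\<W^j\>_t=t-s_j$ and, by what we have just shown, $\<W^i,W^j\>=0$ for $i<j$. By L\'evy's characterization, they are independent Brownian motions. Since differences are constant after collision, the coalescing rule applied to $W^1,\dots,W^k$ returns $Z^1,\dots,Z^k$.
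\end{proof}

\section{Convergence of the flows}\label{CONV}

Let $X^n$ be the flows associated with a sequence in $\cD^*$ along which $\rho\to\infty$ and $\lambda\to0$. The next result uses only part (i) of Proposition \ref{TWO}.

\begin{proposition}\label{COMP}
Along a subsequence, the flows $X^n$ can be realized on one probability space so that, almost surely, they converge locally uniformly to a random variable $\Phi$ in $C^\circ$.
\end{proposition}

\begin{proof}
The family of trajectories of $X^n$ from the points of $\Q^2$ takes values in a countable product of Skorokhod spaces. It is tight, because each coordinate converges weakly. By the theorems of Prokhorov and Skorokhod, we can realize a subsequence of these families so that, almost surely, each trajectory converges locally uniformly to a Brownian motion. Nothing is claimed about the joint law of these Brownian motions. To realize the flow $X^n$ on the same space, sample its variables $(T_i,U_i:i\in\Z)$ from their conditional law given its family of trajectories.

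Fix $R\in\N$ and $\ve>0$ with $1/\ve\in\N$. For $k\in\N$, consider the grid of starting points $(j/k,i\ve)$, with $|j|\le Rk+1$ and $0\le i<1/\ve$. The probability that one of the limiting Brownian motions from this grid moves a distance $\ve$ within time $2/k$ of its start is at most
$$
2\ve^{-1}(2Rk+3)e^{-k\ve^2/4},
$$
which tends to $0$ as $k\to\infty$. So, almost surely, for every $R$ and $\ve$ there is a $k$ for which none does. Fix such an outcome; the rest of the argument is deterministic.

For all large $n$, the trajectories of $X^n$ from the grid also move by less than $\ve$ in time $2/k$. By monotonicity and periodicity, $\|X^n_J-\id\|\le2\ve$ whenever $J$ is $(r,t]$ or $(r,t)$, with $r$ a grid time and $t\le r+2/k$. For any interval $I\sse[-R,R]$ of length at most $1/k$, there are two such intervals with $J'=J\oplus I$. Hence, by (\ref{CUT}),
\begin{equation}\label{MOD}
\|X^n_I-\id\|\le2d(X^n_I,X^n_{J'})+2d(X^n_{J'},\id)\le6\ve.
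\end{equation}
An arbitrary interval $I\sse[-R,R]$ can be reduced to an interval $I'=(j/k,j'/k]$, possibly empty, by removing from each end a piece of length at most $1/k$. Then $d(X^n_I,X^n_{I'})\le12\ve$, by (\ref{CUT}) and (\ref{MOD}). There are finitely many intervals $I'$. For each of them, $X^n_{I'}$ converges at every rational point, and so converges in $\cD$. Therefore
$$
\limsup_{n,n'\to\infty}\ \sup_{I\sse[-R,R]}d(X^n_I,X^{n'}_I)\le24\ve.
$$
As $R$ and $\ve$ are arbitrary and $\cD$ is complete, $X^n$ converges locally uniformly. The limit $\Phi$ is a weak flow and inherits (\ref{MOD}), so it lies in $C^\circ$. It is measurable because each $\Phi_I$ is.
\end{proof}

\begin{theorem}\label{MAIN}
The coalescing Brownian flow exists. The law of the L\'evy flow with basic map $f$ converges to $\mu_A$ weakly on $D^\circ(\R,\cD)$, uniformly in $f\in\cD^*$, as $\rho(f)\to\infty$ and $\lambda(f)\to0$. The same holds for the lattice flow.
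\end{theorem}

\begin{proof}
Take any sequence with $\rho\to\infty$ and $\lambda\to0$, and pass to the subsequence and limit $\Phi$ of Proposition \ref{COMP}. We check the hypotheses of Proposition \ref{CHORD}. Independence of increments is preserved by almost sure convergence.

Fix $s<t$ and $x$, and let $\xi$ have law $N(0,t-s)$. For $x'>x$, (\ref{SEMI}) gives
$$
\Phi^+_{ts}(x)\le\Phi^-_{ts}(x')\le\liminf_nX^{n,+}_{(s,t]}(x').
$$
Apply Fatou's lemma and Proposition \ref{TWO}(i), and let $x'\downarrow x$. This gives the first of the following inequalities, for all $a\in\R$, and the second is obtained symmetrically:
$$
\PP(\Phi^+_{ts}(x)>a)\le\PP(x+\xi>a),\qquad \PP(\Phi^-_{ts}(x)<a)\le\PP(x+\xi<a).
$$
Since $\Phi^-_{ts}(x)\le\Phi^+_{ts}(x)$, both variables have the law of $x+\xi$, and so they are equal almost surely. This is hypothesis (i). Now (\ref{SEMI}) shows that $X^{n,+}_{(s,t]}(x)\to\Phi^+_{ts}(x)$ almost surely, so hypothesis (ii) follows from Proposition \ref{TWO}(ii) by bounded convergence.

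Thus $\Phi$ is a coalescing Brownian flow. This proves existence, because suitable sequences exist: as noted in \cite{NT08}, the map given by $f^+(x)=x\vee r$ on $[0,1)$ has $\rho=3/r^3$ and $\lambda\le r$ for $0<r<1$. Moreover $d_D(X^n,\Phi)\to0$ almost surely. So every sequence with $\rho\to\infty$ and $\lambda\to0$ has a subsequence along which the laws converge weakly to $\mu_A$. This is equivalent to the uniform convergence claimed.
\end{proof}

\section{Scaling limit of harmonic measure}\label{SL}

Write $K_0$ for the closed unit disc and $D_0$ for its complement in the Riemann sphere. A {\em particle} is a compact connected set $P$, of diameter $\delta\in(0,1]$, such that $P\cap K_0=\{1\}$ and $D=D_0\sm P$ is a simply connected domain. No symmetry or smoothness is assumed. Let $F:D_0\to D$ be the conformal isomorphism with $F(z)\sim e^cz$ at $\infty$ for some $c\in\R$, and put $G=F^{-1}$. By Schwarz reflection, $G$ extends conformally across the unit circle away from $1$. The {\em boundary map} of $P$ is the element $g\in\cD$ which takes $(0,1)$ continuously into itself and satisfies
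$$
G(e^{2\pi ix})=e^{2\pi ig(x)},\qquad 0<x<1.
$$

Set $F_n(z)=e^{2\pi iU_n}F(e^{-2\pi iU_n}z)$. The cluster $K_n$ is the complement of $F_1\circ\dots\circ F_n(D_0)$. Its boundary is parametrized according to harmonic measure from $\infty$ by the map $F_n^{-1}\circ\dots\circ F_1^{-1}$, and the action of $F_n^{-1}$ on the circle lifts to $g_{U_n}$. Let the $n$th particle arrive at time $n/\rho(g)$. The {\em harmonic measure flow} is then the lattice flow (\ref{DEF}) with basic map $g$, restricted to intervals in $(0,\infty)$ and read modulo $1$.\footnote{The terms in $\beta$ remove the rotation produced by an asymmetric particle, and vanish for a symmetric one. Our indexing is that of \cite{NT15}. In \cite{NT08} the first map of each composition is left out, which changes the flow by at most $\|\tilde g\|$ in the metric $d$ and so, by (\ref{JUMP}), does not affect the limit.} Write $D^\circ((0,\infty),\cD_0)$ for the corresponding version of $D^\circ$, and keep the notation $\mu_A$ for the law there of the coalescing Brownian flow.

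\begin{theorem}\label{AGG}
As $\delta\to0$, uniformly in the shape of the particle, the law of the harmonic measure flow converges to $\mu_A$ weakly on $D^\circ((0,\infty),\cD_0)$.
\end{theorem}

\begin{proof}
By Proposition \ref{COT} below, Section \ref{CONV} applies to the lattice flows of any sequence of particles with $\delta\to0$. The locally uniform convergence obtained there survives restriction to positive times and reduction modulo $1$.
\end{proof}

\begin{corollary}
Fix $x_0<x_1<\dots<x_k=x_0+1$. Let $H^j_t$ be the harmonic measure of the part of the boundary of $K_{\lfloor\rho(g)t\rfloor}$ lying between $e^{2\pi ix_{j-1}}$ and $e^{2\pi ix_j}$. As $\delta\to0$, the process $(H^1,\dots,H^k)$ converges weakly to $(Z^1-Z^0,\dots,Z^k-Z^{k-1})$, where the $Z^j$ are coalescing Brownian motions on the circle from the points $(0,x_j)$.
\end{corollary}

\begin{proof}
We have $H^j_t=X^+_{(0,t]}(x_j)-X^+_{(0,t]}(x_{j-1})$. Add the points $(0,x_j)$ to $\Q^2$ in the proof of Proposition \ref{COMP}. Their trajectories then converge locally uniformly, and the proof of Theorem \ref{MAIN} identifies the limits as trajectories of $\Phi$.
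\end{proof}

\begin{proposition}\label{COT}
Along any sequence of particles with $\delta\to0$, we have $\rho(g)\to\infty$ and $\lambda(g)\to0$.
\end{proposition}

\begin{proof}
We have $1\le|z|\le1+\delta$ on $\partial D$, and $|G(z)|\to1$ as $z\to\partial D$. So, by the maximum principle,
\begin{equation}\label{MAX}
-\delta\le\log|G(z)/z|\le0,\qquad z\in D.
\end{equation}
Reflection in the circle extends $G(z)/z$ holomorphically to $\{|z-1|>\delta\}$, with modulus between $e^{-\delta}$ and $e^\delta$. Any locally uniform limit on the sphere minus $\{1\}$ has modulus $1$ and is positive at $\infty$, so is identically $1$. By Montel's theorem, $G(z)/z\to1$ locally uniformly there. Hence $c\to0$, and $\tilde g\to0$ locally uniformly on $(0,1)$.

Let $L(z)=\log(F(z)/z)$ on $D_0$, with $L(\infty)=c$. By (\ref{MAX}), $\re L\ge0$. Herglotz's theorem therefore gives
$$
L(z)=\int_{\R/\Z}\frac{z+e^{2\pi i\theta}}{z-e^{2\pi i\theta}}\,\nu(d\theta),
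$$
where the positive measure $\nu$ is the weak limit of $\re L(re^{2\pi i\theta})d\theta$ as $r\downarrow1$. Its mass is $c$, and $c>0$ since $F$ is not the identity. Now $F$ extends analytically across the arc $\{e^{2\pi ig(x)}:0<x<1\}$, with modulus $1$ on it. So $\nu$ is carried by the complement of $g((0,1))$ in $\R/\Z$, which shrinks to the point $0$. Taking $z=e^{2\pi ig(x)}$, we find that
$$
2\pi\tilde g(x)=\int_{\R/\Z}\cot\pi(g(x)-\theta)\,\nu(d\theta)\pmod{2\pi}.
$$
On any compact subset of $(0,1)$, both sides tend uniformly to $0$, so they are eventually equal. Dividing by $c$, we obtain
\begin{equation}\label{PROFILE}
2\pi\tilde g(x)/c\to\cot\pi x\qquad\text{locally uniformly on }(0,1).
\end{equation}

Since $|\tilde g|\le1$, bounded convergence gives $\rho\to\infty$. Since $\int_0^1\cot^2\pi x\,dx=\infty$, Fatou's lemma and (\ref{PROFILE}) give $\int_0^1(\tilde g/c)^2dx\to\infty$. So, for each $\ve\in(0,1/4)$,
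$$
\eta:=\rho\int_\ve^{1-\ve}\tilde g^2dx=\frac{\int_\ve^{1-\ve}(\tilde g/c)^2dx}{\int_0^1(\tilde g/c)^2dx}\to0.
$$
If $a\in[2\ve,1-2\ve]$, then one of $x$ and $x+a$ is at distance at least $\ve$ from $\Z$. By the Cauchy--Schwarz inequality, $\rho\int_0^1|\tilde g(x+a)\tilde g(x)|dx\le2\sqrt\eta$. Hence $\lambda\le2\ve$ eventually.
\end{proof}

\section{Appendix}

We verify the italicized assertions of Section \ref{CBF}, in the order in which they were made.

\subsection{Monotone functions}

The filled graph $\{(x,y):f^-(x)\le y\le f^+(x)\}$ meets each line $p=\text{const}$ exactly once. For two of its points, the monotonicity condition $\Delta x\,\Delta y\ge0$ reads $|\Delta q|\le|\Delta p|$, and invariance under translation by $(1,1)$ reads as periodicity in $p$. Conversely, if $w$ is $1$-Lipschitz with period $1$, then $x=p-w(p)$ and $y=p+w(p)$ are continuous non-decreasing surjections of $\R$, so they trace the filled graph of a unique element of $\cD$. The equivalences (\ref{SIDE}) describe the two sides of this curve in the two systems of coordinates.

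Suppose that $f_n^+(x)\to\ell(x)\in\R$ for all $x\in\Q$. As $\|f_n-\id\|\le|f_n^+(0)|+1$, the sequence is relatively compact. By (\ref{SEMI}), any limit point $f$ satisfies $f^-\le\ell\le f^+$ on $\Q$, so $f^+(x)=\inf\{\ell(y):y\in\Q,\,y>x\}$. There is thus only one limit point.

\subsection{Weak flows}

Let $\phi^n$ be weak flows with $\phi^n_I\to\phi_I$ for every $I$. Let $I=I_1\oplus I_2$ and $y>\phi^+_{I_1}(x)$. By (\ref{SEMI}), $\phi^{n,+}_{I_1}(x)<y$ eventually, and so
$$
\phi^-_I(x)\le\liminf_n\phi_I^{n,+}(x)\le\limsup_n\phi^{n,+}_{I_2}(y)\le\phi^+_{I_2}(y).
$$
Let $y\downarrow\phi^+_{I_1}(x)$, and then take right limits in $x$, to get the last inequality in (\ref{WF}). The first is symmetric.

Next, suppose that $f^-(x-\ve)-\ve\le g^-(x)\le g^+(x)\le f^+(x+\ve)+\ve$ for all $x$. If $(x,y)$ lies on the filled graph of $g$, then (\ref{SIDE}), applied to the points $(x\pm\ve,y\mp\ve)$, gives $|g^\times(p)-f^\times(p)|\le\ve$. So $d(f,g)\le\ve$. By (\ref{WF}), this applies with $g=\phi_I$, $f=\phi_{I_1}$ and $\ve=\|\phi_{I_2}-\id\|$, and also with $I_1$ and $I_2$ exchanged. This proves (\ref{CUT}).

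The flow $X$ satisfies (\ref{WF}), and $X_{(s,t)}$ is translation by $-\beta(t-s)$ when $(s,t)$ contains no $T_i$. So $X\in D^\circ$. It is a function of the times $T_i$ and the compositions $f_{U_k}\circ\dots\circ f_{U_j}$, which together form a random variable in a countable product of separable metric spaces. This function is continuous for $d_D$. Indeed, only finitely many coordinates matter in a bounded window, and a small change in the times is undone by a piecewise linear $\kappa$ with $\gamma(\kappa)$ small. This alters each drift term by at most $|\beta|\gamma(\kappa)$ and each cutoff by at most $\gamma(\kappa)$. Hence $X$ is Borel measurable.

Finally, let $\phi\in C^\circ$. For $s\le t\le u$, taking one-sided limits in (\ref{WF}) gives $|\phi^\pm_{us}(x)-\phi^\pm_{ts}(x)|\le\|\phi_{ut}-\id\|$, so the paths are continuous. Use (\ref{CUT}) to compare each of $\phi_{ts}$ and $\phi_{t's'}$ with $\phi_{t\vee t',s\wedge s'}$. This gives
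$$
d(\phi_{ts},\phi_{t's'})\le\|\phi_{s\vee s',s\wedge s'}-\id\|+\|\phi_{t\vee t',t\wedge t'}-\id\|,
$$
so $(s,t,p)\mapsto\phi^\times_{ts}(p)$ is continuous. Thus $C^\circ$ is a topological subspace of the space of continuous real functions on $\{s\le t\}\times\R$, under locally uniform convergence. The Borel $\sigma$-algebra of that space is generated by evaluations. By (\ref{SIDE}), the maps $\phi\mapsto\phi^\times_{ts}(p)$ generate the same $\sigma$-algebra as the maps $\phi\mapsto\phi^+_{ts}(x)$.

\end{document}
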